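\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Top}{top}

\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\renewcommand\top[1]{{\Top\,#1}}
\renewcommand\mid{\mathrel{|}\allowbreak}
\newcommand{\res}{\mathbin\upharpoonright}

\title{The Komj\'ath--Weiss theorem is sharp at size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
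\begin{abstract}
By a 1987 theorem of Komj\'ath and Weiss, in regular spaces of character below $\mathfrak b$ the relation $X\rightarrow(\top{\omega+1})^1_\omega$ propagates to all countable ordinals.
Carvalho and Rinot showed that this fails for some space of character $\mathfrak b$ and size continuum, while examples of the least possible size, $\aleph_1$, were only known to exist consistently.
We construct one in $\zfc$.
We also determine all countable ordinals at which the propagation can stop, for any infinite number of colors.
\end{abstract}
\maketitle

\section{Introduction}

Given topological spaces $X$ and $Y$ and a cardinal $\theta$, one writes
$$X\rightarrow(\top Y)^1_\theta$$
if every coloring $c:X\rightarrow\theta$ is constant on some subspace homeomorphic to $Y$.
Ordinals carry their order topology. Thus $X\nrightarrow(\top\beta)^1_1$ says that $X$ contains no copy of $\beta$ at all.

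Komj\'ath and Weiss \cite[Theorem~1]{KW} proved that if $X$ is regular, $\chi(X)<\mathfrak b$ and $X\rightarrow(\top{\omega+1})^1_\omega$, then $X\rightarrow(\top\beta)^1_\omega$ for every $\beta<\omega_1$.\footnote{See \cite{CFJ} for a corrected proof. As usual, $\chi(X)$ is the character of $X$, and $\mathfrak b$ is the least size of a subset of ${}^\omega\omega$ that is unbounded with respect to eventual domination, $<^*$.}
From $\diamondsuit$, they obtained a space of size and character $\aleph_1$ for which the implication breaks down at $\beta=\omega^2+1$.
Carvalho, Fernandes and Junqueira \cite{CFJ} reduced $\diamondsuit$ to their principle $\clubsuit_F$.

The first $\zfc$ example is due to Carvalho and Rinot \cite{CR}. Their space is zero-dimensional, has character $\mathfrak b$ and size continuum, satisfies $X\rightarrow(\top{\omega+1})^1_\omega$, and contains no copy of $\omega^2+1$.
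They also brought the size down to $\aleph_1$ in Cohen extensions, using an uncountably chromatic Hajnal--M\'at\'e graph on $\omega_1$.
That route is not available in $\zfc$, since $\textsf{MA}_{\aleph_1}$ rules out such graphs \cite{HM}.
Our first result is that the space exists nevertheless.

\begin{mainthm}\label{thma} In $\zfc$, there is a zero-dimensional regular space $X$ with $|X|=\aleph_1$ and $\chi(X)=\mathfrak b$ such that $X\rightarrow(\top{\omega+1})^1_\omega$ and $X\nrightarrow(\top{\omega^2+1})^1_1$.
\end{mainthm}

Neither cardinal can be lowered: a countable space may be colored injectively, and a smaller character is excluded by the Komj\'ath--Weiss theorem.

Theorem~\ref{thma} follows from the instance $(\theta,\alpha)=(\omega,2)$ of the next result, which covers higher ordinals and more colors.

\begin{mainthm}\label{thmb} Let $\theta$ be an infinite cardinal and let $2\le\alpha<\omega_1$. For each of the clauses below, there is a zero-dimensional regular space $X$ as in that clause such that
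$$X\rightarrow(\top{\omega^\alpha})^1_\theta\quad\text{and}\quad X\nrightarrow(\top{\omega^\alpha+1})^1_1.$$
\begin{enumerate}
\item $|X|=\theta^+$ and $\chi(X)=\mathfrak b$, provided that $\theta=\omega$ or, more generally, that $E^{\theta^+}_\omega$ has a nonreflecting stationary subset;
\item $|X|=2^\theta$ and $\chi(X)=\mathfrak b$;
\item $|X|=\theta^+$, provided that $\theta$ is regular.
\end{enumerate}
\end{mainthm}

For uncountable $\theta$, we do not know whether size $\theta^+$ and character $\mathfrak b$ can always be achieved together.
As far as the ordinals are concerned, however, the picture is complete. In particular, $\omega^2+1$ cannot be lowered in Theorem~\ref{thma}.

\begin{mainthm}\label{thmc} For an infinite cardinal $\theta$ and a countable ordinal $\beta>\omega+1$, the following are equivalent:
\begin{enumerate}
\item for some regular space $X$, $\beta$ is the least ordinal with $X\nrightarrow(\top\beta)^1_\theta$;
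\item $\beta=\omega^\alpha+1$ for some ordinal $\alpha$, or $\beta=\omega^\alpha$ for some limit ordinal $\alpha$.
\end{enumerate}
The space may be taken to be zero-dimensional and of character $\mathfrak b$, and if $\theta=\omega$, also of size $\aleph_1$.
\end{mainthm}

Our spaces refine Stone's metric space of ladders \cite{St}, or a tree version of it, with initial segments made open as in Pol's example \cite{Pol}.
As in \cite{CR}, an unbounded family of size $\mathfrak b$ destroys the unwanted compact sets.
The difference is that convergence to a point is not confined to a single ladder, so that nothing has to be guessed in the proof of Theorem~\ref{thma}.
The family is well-ordered, and the surviving compact sets are found at its stages of countable cofinality, an idea that comes from the work of Balcar and Vojt\'a\v{s} on almost disjoint refinements \cite{BV}.
To keep compact sets of different ranks apart, we use a form of Todorcevic's oscillation \cite{To}.

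\subsection{Notation and conventions}
Regular spaces are $\mathsf T_1$. We let $E^\kappa_\omega:=\{\delta<\kappa\mid\cf(\delta)=\omega\}$, and write $\acc(D)$ for the set of limit points of a club $D$.
A stationary $S\s\kappa$ is \emph{nonreflecting} iff $S\cap\delta$ is nonstationary in $\delta$ for every $\delta<\kappa$ of uncountable cofinality.

For each nonzero $\gamma<\omega_1$, fix a nondecreasing sequence $\langle\gamma[m]\mid m<\omega\rangle$ of ordinals with $\sup_m(\gamma[m]+1)=\gamma$. If $\gamma\ge2$, we take $\gamma[0]\ge1$.

The $\gamma^{\text{th}}$ Cantor--Bendixson derivative of a space $L$ is denoted by $L^{(\gamma)}$.
Derivatives are monotone in $L$, and they commute with passing to open subspaces and with locally finite unions of closed sets.
A \emph{$\gamma$-cone with top $x$} is a countable compact Hausdorff space $L$ with $L^{(\gamma)}=\{x\}$.
A clopen neighborhood of $x$ in $L$ is again such a cone.
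By the Mazurkiewicz--Sierpi\'nski theorem \cite{MS}, for $0<\gamma<\omega_1$, the $\gamma$-cones are exactly the copies of $\omega^\gamma+1$.

\section{Topological spaces based on frames}\label{sec2}

Let $X$ be a set of $\omega$-sequences. For a finite sequence $s$, put $[s]:=\{x\in X\mid s\s x\}$. These sets are clopen and form a base for a metrizable topology $\mu$ on $X$.
For distinct $x,y\in X$, let $\Delta(x,y):=\min\{n\mid x(n)\neq y(n)\}$. The sets
$$R_m(x):=\{y\in X\setminus\{x\}\mid\Delta(x,y)=m\}\qquad(m<\omega)$$
are $\mu$-clopen and partition $X\setminus\{x\}$.

\begin{defn} An \emph{ordered sequence space} is a set $X$ of $\omega$-sequences with a strict partial order $\lhd$ such that $\{y\in X\mid y\unlhd x\}$ is $\mu$-closed for every $x\in X$. We write
$$x_\downarrow:=\{y\in X\mid y\lhd x\}\quad\text{and}\quad V_n(x):=(x_\downarrow\cup\{x\})\cap[x\res n].$$
A function on $x_\downarrow$ is \emph{locally constant} iff for every $y\lhd x$ it is constant on $V_n(y)$ for some $n$.
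A subset of $x_\downarrow$ is \emph{$x$-clopen} iff its characteristic function is locally constant.
\end{defn}

All of our topologies arise in the following way.

\begin{lemma}\label{basic} Suppose that $X$ is an ordered sequence space, and that $\mathcal A_x$ is a family of $x$-clopen sets for each $x\in X$.
Let $\tau$ be the topology generated by the sets $V_n(x)$ and $X\setminus A$, for $x\in X$, $n<\omega$ and $A\in\mathcal A_x$. Then:
\begin{enumerate}
\item $\tau$ is a zero-dimensional regular topology refining $\mu$. The sets $V_n(x)\setminus\bigcup\mathcal A$, for $n<\omega$ and finite $\mathcal A\s\mathcal A_x$, form a local base at $x$.
\item If $L$ is $\tau$-compact, then $\tau$ and $\mu$ agree on $L$, and for all $x\in L$ and $A\in\mathcal A_x$, the set $L\cap A$ meets $R_m(x)$ for only finitely many $m$.
\item Suppose that $0<\gamma<\omega_1$, that $\langle m_l\mid l<\omega\rangle$ is strictly increasing, and that $L_l\s x_\downarrow\cap R_{m_l}(x)$ is a $\gamma[m_l]$-cone in $(X,\tau)$ for each $l<\omega$.
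\begin{enumerate}
\item If $\gamma\ge2$, then $\bigcup_lL_l$ is homeomorphic to $\omega^\gamma$.
\item If every $A\in\mathcal A_x$ meets $L_l$ for only finitely many $l$, then $\{x\}\cup\bigcup_lL_l$ is a $\gamma$-cone with top $x$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof} (1) If $y\in V_n(x)$, then $V_n(y)\s V_n(x)$. So there is a topology $\sigma\supseteq\mu$ in which $\{V_n(x)\mid n<\omega\}$ is a local base at each $x$, and these basic sets are $\mu$-closed.
Each $A\in\mathcal A_x$ is $\sigma$-open, so that $\tau$ is a Hausdorff topology with a clopen subbase.
In addition, $X\setminus A$ is a $\sigma$-neighborhood of each of its points other than $x$. This gives the description of the local bases.

(2) A compact topology has no strictly coarser Hausdorff topology. So the relatively open set $L\setminus A$ contains $L\cap[x\res n]$ for some $n$.

(3) As the sets $R_{m_l}(x)$ are clopen and pairwise disjoint, $\bigcup_lL_l$ is the topological sum of the $L_l$'s.
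For $\gamma\ge2$, it is thus homeomorphic to the ordinal $\sum_l(\omega^{\gamma[m_l]}+1)=\omega^\gamma$.
In case~(b), every neighborhood of $x$ contains all but finitely many of the $L_l$'s, so that $L:=\{x\}\cup\bigcup_lL_l$ is compact.
The set $L^{(\xi)}\setminus\{x\}=\bigcup_lL_l^{(\xi)}$ accumulates to $x$ for every $\xi<\gamma$, and it is empty for $\xi=\gamma$. Hence $L^{(\gamma)}=\{x\}$.
\end{proof}

\begin{defn} A \emph{frame} is an ordered sequence space $X$ together with the following objects, for each $x\in X$:
\begin{itemize}
\item two locally constant functions $h_x,k_x:x_\downarrow\rightarrow\omega$;
\item a set $B_x\s x_\downarrow$ and a function $j_x:B_x\rightarrow\omega$ such that the map $y\mapsto y\res j_x(y)$ is finite-to-one on $B_x$.
\end{itemize}
A set $Y\s X$ is \emph{large at $x$} iff for every $i<\omega$ there are infinitely many $m<\omega$ such that $k_x$ is unbounded on $\{y\in Y\cap B_x\cap R_m(x)\mid h_x(y)=i\}$.

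A set $Y\s X$ is \emph{$\alpha$-rich} iff there is a sequence $\langle Y_\gamma\mid\gamma\le\alpha\rangle$ of nonempty subsets of $Y$ such that, whenever $0<\gamma\le\alpha$, the set $Y_{<\gamma}:=\bigcap_{\gamma'<\gamma}Y_{\gamma'}$ is large at every $x\in Y_\gamma$.
\end{defn}

\begin{thm}\label{main} Suppose that:
\begin{itemize}
\item $\theta$ is an infinite cardinal and $2\le\alpha<\omega_1$;
\item $X$ is a frame;
\item every coloring $c:X\rightarrow\theta$ is constant on an $\alpha$-rich set.
\end{itemize}

Then $X$ carries a zero-dimensional regular topology of character $\mathfrak b$ for which $X\rightarrow(\top{\omega^\alpha})^1_\theta$ and $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
\end{thm}
\begin{proof} Increasing $j_x$ keeps the map $y\mapsto y\res j_x(y)$ finite-to-one, so we may assume that $j_x(y)>\Delta(x,y)$ for all $x\in X$ and $y\in B_x$.
Fix a surjection $e:\omega\rightarrow\alpha$.

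Recall that $\mathfrak b$ is regular and uncountable, and fix an unbounded $<^*$-increasing sequence $\langle f_\eta\mid\eta<\mathfrak b\rangle$ of increasing functions in ${}^\omega\omega$. Put $\mathcal F:=\{f_\eta\mid\eta<\mathfrak b\}$. Then:
\begin{itemize}
\item[$(\star)$] for every infinite $M\s\omega$ and every $p:M\rightarrow\omega$, there is an $f\in\mathcal F$ with $p(m)\le f(m)$ for infinitely many $m\in M$.
\end{itemize}
Indeed, otherwise $n\mapsto p(\min(M\setminus n))$ would bound $\mathcal F$.

For $f\in\mathcal F$, $x\in X$ and $m<\omega$, let $B_x(f,m):=\{y\in B_x\cap R_m(x)\mid j_x(y)\le f(m)\}$.
By recursion on $\gamma<\alpha$, define $K_f^0(x):=\{x\}$ and, for $\gamma>0$,
$$K_f^\gamma(x):=\{x\}\cup\bigcup\bigl\{K_f^{\gamma[m]}(y)\cap[y\res j_x(y)]\bigm| m<\omega,\ y\in B_x(f,m)\bigr\}.$$
Note that the piece indexed by $m$ and $y$ is a subset of $R_m(x)$.

\begin{claim}\label{small} Let $f,g\in\mathcal F$, $\gamma<\alpha$ and $x\in X$.
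\begin{enumerate}
\item With respect to $\mu$, the set $K_f^\gamma(x)$ is closed and $(K_f^\gamma(x))^{(\gamma)}\s\{x\}$.
\item If $f(m)\le g(m)$ for all $m\ge n$, then $K_f^\gamma(x)\cap[x\res n]\s K_g^\gamma(x)$.
\end{enumerate}
\end{claim}
\begin{proof} We use induction on $\gamma$, for all $x$ simultaneously. The case $\gamma=0$ is trivial.

(1) Fix $m<\omega$. Let $z\in X$. If $y\in B_x(f,m)$ and $[y\res j_x(y)]$ meets $[z\res f(m)]$, then $y\res j_x(y)$ is an initial segment of $z\res f(m)$, and there are only finitely many such $y$.
By the induction hypothesis, $K_f^\gamma(x)\cap R_m(x)$ is therefore a locally finite union of closed sets whose derivatives of order $\gamma[m]+1\le\gamma$ are empty.
So it is closed, and its $\gamma^{\text{th}}$ derivative is empty. As the clopen sets $R_m(x)$ partition $X\setminus\{x\}$, we are done.

(2) Let $z\in K_f^\gamma(x)\cap[x\res n]$ be different from $x$, and pick $m$ and $y\in B_x(f,m)$ with $z\in K_f^{\gamma[m]}(y)\cap[y\res j_x(y)]$.
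Then $j_x(y)>m=\Delta(x,z)\ge n$. Hence $y\in B_x(g,m)$ and $z\in[y\res n]$. The induction hypothesis gives $z\in K_g^{\gamma[m]}(y)$, so that $z\in K_g^\gamma(x)$.
\end{proof}

For $x\in X$, let $\mathcal A_x$ consist of the following sets, for all $f,g\in\mathcal F$:
\begin{align*}
U_x(g)&:=\{z\in x_\downarrow\mid\Delta(x,z)\le g(h_x(z))\},\\
W_x(f,g)&:=\bigcup_{m<\omega}\bigl\{z\in x_\downarrow\cap R_m(x)\bigm| k_x(z)\le f(m),\ [z\res g(m)]\cap K_f^{e(h_x(z))}(x)=\emptyset\bigr\}.
\end{align*}
Membership of $z$ in these sets depends only on $\Delta(x,z)$, $h_x(z)$, $k_x(z)$ and $z\res g(\Delta(x,z))$, so they are $x$-clopen.
Equip $X$ with the topology $\tau$ of Lemma~\ref{basic}. It is zero-dimensional and regular, and $\chi(X)\le\mathfrak b$.

\begin{claim} $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
\end{claim}
\begin{proof} Suppose that $L\s X$ is an $\alpha$-cone with top $x$.

Assume first that $h_x$ is unbounded on $(L\cap V_n(x))\setminus\{x\}$ for every $n$.
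Pick points $z_l\in L\cap x_\downarrow$ such that both $h_x(z_l)$ and $\Delta(x,z_l)$ strictly increase with $l<\omega$.
Applying $(\star)$ to the function $h_x(z_l)\mapsto\Delta(x,z_l)$, we get a $g\in\mathcal F$ with $z_l\in U_x(g)$ for infinitely many $l$. This contradicts Lemma~\ref{basic}(2).

So, after intersecting $L$ with some $V_n(x)$, we may assume that $L\setminus\{x\}\s x_\downarrow$ and that $h_x$ is bounded on this set by some $i^*<\omega$.
Put $\gamma:=\max\{e(i)\mid i\le i^*\}$ and $L_m:=L\cap R_m(x)$.
As $\gamma<\alpha$, the point $x$ is an accumulation point of $L^{(\gamma)}$, so $L_m^{(\gamma)}\neq\emptyset$ for infinitely many $m$.
The function $k_x$ is $\tau$-continuous, and hence bounded on each of the compact sets $L_m$. By $(\star)$, there is an $f\in\mathcal F$ for which
$$M:=\{m<\omega\mid L_m^{(\gamma)}\neq\emptyset\text{ and }k_x(z)\le f(m)\text{ for all }z\in L_m\}$$
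is infinite. Let $K:=\bigcup_{i\le i^*}K_f^{e(i)}(x)$. By Claim~\ref{small}(1), with respect to $\mu$, $K$ is closed and $K^{(\gamma)}\s\{x\}$.
Since $\tau$ and $\mu$ agree on $L$, it follows that $L_m\nsubseteq K$ for every $m\in M$.
For each such $m$, pick $z_m\in L_m$ and $p(m)<\omega$ with $[z_m\res p(m)]\cap K=\emptyset$.
By $(\star)$ again, some $g\in\mathcal F$ satisfies $p(m)\le g(m)$ for infinitely many $m\in M$.
For all of these, $z_m\in W_x(f,g)$, contradicting Lemma~\ref{basic}(2).
\end{proof}

We now show that cones of smaller rank survive. Let $c:X\rightarrow\theta$ be any coloring. Let $Y$ be an $\alpha$-rich set on which $c$ is constant, as witnessed by $\langle Y_\gamma\mid\gamma\le\alpha\rangle$.

\begin{claim}\label{cones} For all $\gamma<\alpha$ and $x\in Y_\gamma$, there is a club $D\s\mathfrak b$ such that, for every $\eta\in D\cap E^{\mathfrak b}_\omega$, the set $Y\cap K^\gamma_{f_\eta}(x)$ contains a $\gamma$-cone of $(X,\tau)$ with top $x$.
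\end{claim}
\begin{proof} We use induction on $\gamma$. For $\gamma=0$, the cone $\{x\}$ works. Suppose that $\gamma>0$, and fix $i<\omega$ with $e(i)=\gamma$.
As $Y_{<\gamma}$ is large at $x$, there are an infinite $M\s\omega$ and points
$$y_{m,k}\in Y_{<\gamma}\cap B_x\cap R_m(x)\qquad(m\in M,\ k<\omega)$$
with $h_x(y_{m,k})=i$ and $k_x(y_{m,k})>k$.
Let $D_{m,k}$ be the club given by the induction hypothesis for $\gamma[m]$ and $y_{m,k}$.
For each $\zeta<\mathfrak b$, use $(\star)$ to find $\zeta^*<\mathfrak b$ such that
$$M_\zeta:=\{m\in M\mid j_x(y_{m,f_\zeta(m)})\le f_{\zeta^*}(m)\}$$
is infinite. Let $D$ be the club of all $\eta\in\bigcap_{m,k}D_{m,k}$ that are closed under $\zeta\mapsto\zeta^*$.

Let $\eta\in D\cap E^{\mathfrak b}_\omega$, and let $\langle\zeta_l\mid l<\omega\rangle$ be strictly increasing and cofinal in $\eta$.
Choose a strictly increasing sequence of integers $m_l\in M_{\zeta_l}$, each so large that
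$$f_{\zeta_0}(m_l)\le\dots\le f_{\zeta_l}(m_l)\quad\text{and}\quad f_{\zeta_l^*}(m_l)\le f_\eta(m_l).$$
The points $y_l:=y_{m_l,f_{\zeta_l}(m_l)}$ then satisfy:
\begin{itemize}
\item[(i)] $y_l\in B_x(f_\eta,m_l)$ for all $l$;
\item[(ii)] for every $\zeta<\eta$, $k_x(y_l)>f_\zeta(m_l)$ for all but finitely many $l$.
\end{itemize}
To see (ii), fix $l'$ with $\zeta<\zeta_{l'}$, and note that $f_\zeta(m_l)\le f_{\zeta_{l'}}(m_l)\le f_{\zeta_l}(m_l)$ for all large $l$.

As $\eta\in\bigcap_{m,k}D_{m,k}$, for each $l$ there is a $\gamma[m_l]$-cone $L_l\s Y\cap K_{f_\eta}^{\gamma[m_l]}(y_l)$ with top $y_l$.
By intersecting it with $V_n(y_l)$ for a large $n$, we arrange that $L_l\s x_\downarrow\cap[y_l\res j_x(y_l)]$ and that $h_x$ and $k_x$ are constant on $L_l$.
By~(i), $L_l\s K^\gamma_{f_\eta}(x)\cap R_{m_l}(x)$.
In view of Lemma~\ref{basic}(3)(b), it remains to check that each $A\in\mathcal A_x$ is disjoint from $L_l$ for all large $l$.

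$\br$ If $A=U_x(g)$, then this holds as soon as $m_l>g(i)$.

$\br$ If $A=W_x(f_\zeta,g)$ with $\zeta<\eta$, then this follows from~(ii).

$\br$ If $A=W_x(f_\zeta,g)$ with $\zeta\ge\eta$, then Claim~\ref{small}(2) gives $L_l\s K_{f_\zeta}^\gamma(x)$ for all large $l$.
For such an $l$ and any $z\in L_l$, we have $e(h_x(z))=\gamma$ and $z\in[z\res g(m_l)]\cap K^\gamma_{f_\zeta}(x)$, so that $z\notin A$.
\end{proof}

Pick $x\in Y_\alpha$. For infinitely many $m$, there is a point $y\in Y_{<\alpha}\cap x_\downarrow\cap R_m(x)$.
By Claim~\ref{cones}, it is the top of an $\alpha[m]$-cone in $Y$, which we may take to lie in $V_{m+1}(y)\s x_\downarrow\cap R_m(x)$.
So, by Lemma~\ref{basic}(3)(a), $Y$ contains a copy of $\omega^\alpha$.

We have shown that $X\rightarrow(\top{\omega^\alpha})^1_\theta$. In particular, $X\rightarrow(\top{\omega+1})^1_\omega$.
As $X$ has no copy of $\omega^\alpha+1$, the Komj\'ath--Weiss theorem rules out $\chi(X)<\mathfrak b$.
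\end{proof}

\section{Obtaining frames from stationary sets}\label{sec3}

Throughout this section and the next, $\theta$ is an infinite cardinal, $2\le\alpha<\omega_1$, $\kappa:=\theta^+$ and $E:=E^\kappa_\omega$.
For each $\delta\in E$, fix a strictly increasing cofinal map $C_\delta:\omega\rightarrow\delta$, and write $\Delta(\beta,\delta)$ for $\Delta(C_\beta,C_\delta)$.

For $S\s E$, let $X_S:=\{C_\delta\mid\delta\in S\}$, with $C_\beta\lhd C_\delta$ iff $\beta<\delta$.
This is an ordered sequence space: if $\beta>\delta$, then $C_\beta(n)\ge\delta$ for some $n$, and $[C_\beta\res(n+1)]$ contains no $C_{\beta'}$ with $\beta'\le\delta$.

For $\delta\in E$, $\xi<\delta$ and $\beta\in E\cap\delta$, define
\begin{align*}
k_\delta(\xi)&:=|\{n<\omega\mid C_\delta(n)<\xi\}|,\\
h_\delta(\beta)&:=|\{n<\omega\mid n\ge\Delta(\beta,\delta)\text{ and }k_\delta(C_\beta(n))<k_\delta(C_\beta(n+1))\}|.
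\end{align*}
The function $k_\delta:\delta\rightarrow\omega$ is nondecreasing and unbounded, and for every nonzero limit $\epsilon<\delta$, it takes the value $k_\delta(\epsilon)$ on a final segment of $\epsilon$. Note that $h_\delta(\beta)\le k_\delta(\beta)$.

\begin{lemma}\label{const} For all $\beta<\delta$ in $E$, there is an $n<\omega$ such that $h_\delta$ and $k_\delta$ are constant on $\{\beta'\in E\mid\beta'\le\beta,\ C_{\beta'}\res(n+1)=C_\beta\res(n+1)\}$.
\end{lemma}
\begin{proof} Take $n\ge\Delta(\beta,\delta)$ with $k_\delta(C_\beta(n))=k_\delta(\beta)$. For any $\beta'$ in the above set, $\Delta(\beta',\delta)=\Delta(\beta,\delta)$.
Moreover, $\beta'$ and all $C_{\beta'}(l)$ with $l\ge n$ lie in the interval $[C_\beta(n),\beta]$, on which $k_\delta$ is constant.
\end{proof}

Given $S\s E$ and $s\in{}^{<\omega}\kappa$, let $S_s:=\{\delta\in S\mid s\s C_\delta\}$ and
$$\suc_S(s):=\{\xi<\kappa\mid S_{s^\frown\langle\xi\rangle}\text{ is stationary}\}.$$
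Call $s$ \emph{$S$-splitting} iff $\suc_S(s)$ is cofinal in $\kappa$. The next lemma is standard.

\begin{lemma}\label{split} Let $S\s E$ be stationary. For all but nonstationarily many $\delta\in S$, the sequence $C_\delta\res m$ is $S$-splitting for infinitely many $m$.
In particular, if $S_s$ is stationary, then $s$ has an $S$-splitting extension.
\end{lemma}
\begin{proof} Fix a club $D\s\kappa$ such that, for all $\epsilon\in D$ and $s\in{}^{<\omega}\epsilon$:
\begin{itemize}
\item if $S_s$ is nonstationary, then $\epsilon\notin S_s$;
\item if $s$ is not $S$-splitting, then $\suc_S(s)\s\epsilon$.
\end{itemize}
Let $\delta\in S\cap\acc(D)$. By the first item, $C_\delta(m)\in\suc_S(C_\delta\res m)$ for all $m$.
For $\epsilon\in D\cap\delta$ and $m:=k_\delta(\epsilon)$, we have $C_\delta\res m\in{}^{<\omega}\epsilon$ and $C_\delta(m)\ge\epsilon$. So $C_\delta\res m$ is $S$-splitting by the second item.
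\end{proof}

For $\delta\in E$ and $i,m,k<\omega$, put
$$P_\delta(i,m,k):=\{\beta\in E\cap\delta\mid h_\delta(\beta)=i,\ \Delta(\beta,\delta)=m,\ k_\delta(\beta)=k\}.$$
Say that $S\s E$ is \emph{thick at $\delta$} iff for every $i$, there are infinitely many $m$ for which the set $\{k<\omega\mid |S\cap P_\delta(i,m,k)|=\theta\}$ is infinite.

\begin{lemma}\label{thick} Every stationary $S\s E$ is thick at all but nonstationarily many of its points.
\end{lemma}
\begin{proof} By Lemma~\ref{split}, we may fix a club $D\s\kappa$ of nonzero limit ordinals such that, for all $\epsilon\in D$ and all $s\in{}^{<\omega}\epsilon$ for which $S_s$ is stationary:
\begin{itemize}
\item $|S_s\cap\epsilon|=\theta$;
\item $s$ has an $S$-splitting extension in ${}^{<\omega}\epsilon$;
\item if $s$ is $S$-splitting, then $\sup(\suc_S(s)\cap\epsilon)=\epsilon$.
\end{itemize}
Let $\delta\in S\cap\acc(D)$ and $i<\omega$, and suppose that $s_0:=C_\delta\res m$ is $S$-splitting.
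By Lemma~\ref{split}, it suffices to find arbitrarily large $k$ with $|S\cap P_\delta(i,m,k)|=\theta$.

Choose $\epsilon_0<\dots<\epsilon_i$ in $D\cap\delta$ with $m<k_\delta(\epsilon_0)<\dots<k_\delta(\epsilon_i)$, and with $k:=k_\delta(\epsilon_i)$ as large as desired. Note that $s_0\in{}^{<\omega}\epsilon_0$.
Given $l\le i$ and an $S$-splitting $s_l\in{}^{<\omega}\epsilon_l$, pick $\xi_l\in\suc_S(s_l)\cap\epsilon_l$ so large that $k_\delta(\xi_l)=k_\delta(\epsilon_l)$,
and extend $s_l{}^\frown\langle\xi_l\rangle$ to an $S$-splitting $s_{l+1}\in{}^{<\omega}\epsilon_l$.

Let $\beta$ be any of the $\theta$ many elements of $S_{s_{i+1}}\cap\epsilon_i$.
From $k_\delta(\xi_0)>m$ we get $C_\beta(m)=\xi_0>C_\delta(m)$, so that $\Delta(\beta,\delta)=m$.
From position $m$ on, $C_\beta$ consists of $i+1$ consecutive nonempty blocks, the last of which is infinite.
The $l^{\text{th}}$ block lies in $[\xi_l,\epsilon_l)$, where $k_\delta$ has the constant value $k_\delta(\epsilon_l)$.
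Therefore $h_\delta(\beta)=i$. Finally, $k_\delta(\beta)=k$, since $\xi_i<\beta<\epsilon_i$.
\end{proof}

For $S\s E$, let $\partial_0S:=S$, and for $0<\gamma<\omega_1$, let
$$\partial_{<\gamma}S:=\bigcap_{\gamma'<\gamma}\partial_{\gamma'}S\quad\text{and}\quad\partial_\gamma S:=\{\delta\in\partial_{<\gamma}S\mid\partial_{<\gamma}S\text{ is thick at }\delta\}.$$
By Lemma~\ref{thick} and induction, $S\setminus\partial_\gamma S$ is nonstationary for every $\gamma<\omega_1$.
As thickness at a point depends only on the part of the set below that point, we also have $(\partial_\gamma S)\cap\delta=\partial_\gamma(S\cap\delta)$ for all $\delta<\kappa$.

The following corollary is Theorem~\ref{thmb}(1). For $\theta=\omega$, its hypothesis holds vacuously with $S=E$, and so it yields Theorem~\ref{thma}.

\begin{cor}\label{cor1} Suppose that $S\s E$ is a nonreflecting stationary set. Then there is a zero-dimensional regular space $X$ of size $\theta^+$ and character $\mathfrak b$ such that $X\rightarrow(\top{\omega^\alpha})^1_\theta$ and $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
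\end{cor}
\begin{proof} We need a familiar property of nonreflecting sets.

\begin{claim} For all $\epsilon\le\delta<\kappa$, there is a finite-to-one function $g$ on $S\cap(\epsilon,\delta]$ such that $g(\beta)\in\im(C_\beta)$ and $g(\beta)>\epsilon$ for every $\beta$ in its domain.
\end{claim}
\begin{proof} We use induction on $\delta$. The case $\delta=\epsilon$ and the successor case are trivial.
For a limit $\delta>\epsilon$, fix a strictly increasing continuous sequence $\langle\epsilon_i\mid i<\cf(\delta)\rangle$, cofinal in $\delta$, with $\epsilon_0=\epsilon$ and $\epsilon_i\notin S$ for every nonzero limit $i$.
The intervals $(\epsilon_i,\epsilon_{i+1}]$ cover $S\cap(\epsilon,\delta)$, and the functions that the induction hypothesis provides for them have pairwise disjoint ranges.
Take their union, and add one more value if $\delta\in S$.
\end{proof}

Identifying $\delta$ with $C_\delta$, we turn $X_S$ into a frame. The restrictions of $h_\delta$ and $k_\delta$ to $S\cap\delta$ are locally constant by Lemma~\ref{const}.
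Let $B_\delta:=S\cap\delta$, take $g$ from the claim for $(0,\delta]$, and set $j_\delta(\beta):=n+1$, where $C_\beta(n)=g(\beta)$. Then $\beta\mapsto C_\beta\res j_\delta(\beta)$ is finite-to-one.

In this frame, a subset of $S$ that is thick at some $\delta\in S$ is large at $\delta$.
So every stationary $Y\s S$ is $\alpha$-rich, as witnessed by $\langle\partial_\gamma Y\mid\gamma\le\alpha\rangle$.
Every $c:S\rightarrow\theta$ is constant on a stationary set, and hence Theorem~\ref{main} applies.
\end{proof}

To do without a nonreflecting set, we pass to a tree whose nodes can record the colors of their predecessors. This gives Theorem~\ref{thmb}(2).

\begin{cor}\label{cor2} There is a zero-dimensional regular space $X$ of size $2^\theta$ and character $\mathfrak b$ such that $X\rightarrow(\top{\omega^\alpha})^1_\theta$ and $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
\end{cor}
\begin{proof} Let $T:=\bigcup_{\delta\in E}{}^\delta\theta$. For $\delta\in E$ and $t\in{}^\delta\theta$, put $x_t:=\langle t\res C_\delta(n)\mid n<\omega\rangle$.
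The map $t\mapsto x_t$ is injective, so $X:=\{x_t\mid t\in T\}$ has size $2^\theta$. Let $x_u\lhd x_t$ iff $u\subsetneq t$.
If $u\nsubseteq t$, then $x_u(n)\nsubseteq t$ for some $n$. It follows that $X$ is an ordered sequence space.

Fix $\delta\in E$ and $t\in{}^\delta\theta$, and write $x:=x_t$. The elements of $x_\downarrow$ are the points $y_\beta:=x_{t\res\beta}$ for $\beta\in E\cap\delta$, and $\Delta(x,y_\beta)=\Delta(\beta,\delta)$.
By Lemma~\ref{const}, the functions $h_x(y_\beta):=h_\delta(\beta)$ and $k_x(y_\beta):=k_\delta(\beta)$ are locally constant.

To define $B_x$, let $\mathcal Z_t$ be the family of all sets of size $\theta$ that have the form
$$\partial_{<\gamma}(E\cap t^{-1}\{\nu\})\cap P_\delta(i,m,k),$$
where $\nu<\theta$, $0<\gamma\le\alpha$ and $i,m,k<\omega$. Clearly, $|\mathcal Z_t|\le\theta$.
For $Z\in\mathcal Z_t$, the set $\bigcup_{\beta\in Z}\im(C_\beta)$ has size $\theta$, since it has an element between any two elements of $Z$.
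So, by a recursion of length at most $\theta$, we may pick $\beta_Z\in Z$ and $n_Z<\omega$ for all $Z\in\mathcal Z_t$ in such a way that $Z\mapsto C_{\beta_Z}(n_Z)$ is injective. Let
$$B_x:=\{y_{\beta_Z}\mid Z\in\mathcal Z_t\}\quad\text{and}\quad j_x(y_\beta):=\min\{n_Z+1\mid\beta_Z=\beta\}.$$
For $y_\beta\in B_x$, the domain of the last entry of $y_\beta\res j_x(y_\beta)$ is $C_{\beta_Z}(n_Z)$ for some $Z$ with $\beta_Z=\beta$, and this ordinal determines $\beta$. Thus $X$ is a frame.

Given $c:X\rightarrow\theta$, recursively define $b:\kappa\rightarrow\theta$ by letting $b(\delta):=c(x_{b\res\delta})$ for $\delta\in E$, and $b(\delta):=0$ otherwise.
Pick $\nu<\theta$ such that $S:=E\cap b^{-1}\{\nu\}$ is stationary. For $\gamma\le\alpha$, the set $Y_\gamma:=\{x_{b\res\delta}\mid\delta\in\partial_\gamma S\}$ is nonempty, and $c$ is constant on $Y_0$.

Let $0<\gamma\le\alpha$, $\delta\in\partial_\gamma S$ and $t:=b\res\delta$. Then $(\partial_{<\gamma}S)\cap\delta=\partial_{<\gamma}(E\cap t^{-1}\{\nu\})$.
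So whenever $Z:=(\partial_{<\gamma}S)\cap P_\delta(i,m,k)$ has size $\theta$, it belongs to $\mathcal Z_t$, and $x_{t\res\beta_Z}\in Y_{<\gamma}\cap B_{x_t}$.
As $\partial_{<\gamma}S$ is thick at $\delta$, it follows that $Y_{<\gamma}$ is large at $x_t$. Therefore $Y_0$ is $\alpha$-rich, and Theorem~\ref{main} applies.
\end{proof}

\section{Topological spaces based on strong colorings}\label{sec4}

If the character is allowed to grow, the unbounded family can be replaced by a coding argument in the style of Shelah's black boxes: the later parts of a cone will describe its earlier parts.
We use the relation $\theta^+\nrightarrow[\theta^+;\theta^+]^2_{\theta^+}$ for regular $\theta$, due to Shelah for uncountable $\theta$ and to Moore for $\theta=\omega$. A uniform proof is given in \cite{RT}.
It asserts that there is a map $d:[\kappa]^2\rightarrow\kappa$ such that, for all cofinal $A,B\s\kappa$ and every $\nu<\kappa$, there are $\xi\in A$ and $\delta\in B$ with $\xi<\delta$ and $d(\xi,\delta)=\nu$.
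The next result is Theorem~\ref{thmb}(3).

\begin{thm} Suppose that $\theta$ is regular. Then there is a zero-dimensional regular space $X$ of size $\theta^+$ such that $X\rightarrow(\top{\omega^\alpha})^1_\theta$ and $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
\end{thm}
\begin{proof} Let $X:=X_E$, again identifying $\delta$ with $C_\delta$.
For $\delta\le\kappa$, let $Q_\delta$ be the set of finite sequences of finite subsets of ${}^{<\omega}\delta$.
As $|Q_\kappa|=\kappa$, we may take $Q_\kappa$ as the set of colors of the above map $d$.
For $\beta<\delta$ in $E$, let
$$p_\delta(\beta):=d(C_\beta(\Delta(\beta,\delta)),\delta).$$
Note that $p_\delta$ is constant on $V_{\Delta(\beta,\delta)+1}(\beta)$.

For a sequence $\vec L=\langle L_l\mid l<\omega\rangle$ of $\mu$-compact sets and $l<\omega$, put
$$q_l(\vec L):=\bigl\langle\{C_\beta\res l\mid\beta\in L_{l'}\}\bigm| l'<l\bigr\rangle.$$
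By compactness, $q_l(\vec L)\in Q_\kappa$. A $\mu$-closed set is determined by the initial segments of its elements, so if $q_l(\vec L)=q_l(\vec L')$ for infinitely many $l$, then $\vec L=\vec L'$.
Say that $\vec L$ is \emph{$\delta$-admissible} iff there are $\gamma<\alpha$ and a strictly increasing sequence $\langle m_l\mid l<\omega\rangle$ such that, for every $l$:
\begin{itemize}
\item $L_l\s\delta_\downarrow\cap R_{m_l}(\delta)$;
\item $L_l^{(\gamma)}=\emptyset$ with respect to $\mu$;
\item $p_\delta(\beta)=q_l(\vec L)$ for all $\beta\in L_l$.
\end{itemize}
Let $\mathcal A_\delta$ be the family of all $\delta$-clopen sets that meet only finitely many terms of each $\delta$-admissible sequence, and equip $X$ with the topology of Lemma~\ref{basic}.

\begin{claim} $X\nrightarrow(\top{\omega^\alpha+1})^1_1$.
\end{claim}
\begin{proof} Suppose that $L$ is an $\alpha$-cone with top $\delta$. We may assume that $L\s V_0(\delta)$.
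Pick $\beta_n\in L^{(\alpha[n])}\setminus\{\delta\}$ such that $r_n:=\Delta(\beta_n,\delta)$ strictly increases with $n<\omega$. Let $O_n:=V_{r_n+1}(\beta_n)$, a subset of $\delta_\downarrow\cap R_{r_n}(\delta)$.

The set $\bigcup_nO_n$ is $\delta$-clopen, and by Lemma~\ref{basic}(2) it is not in $\mathcal A_\delta$.
So it meets infinitely many terms of some $\delta$-admissible sequence $\vec L$, with witness $\gamma<\alpha$, say.
Each $O_n$ meets at most one term. Hence the set $I$ of all $n$ such that $\alpha[n]\ge\gamma$ and $O_n$ meets some term $L_{l(n)}$ is infinite.
For $n\in I$ we have $\beta_n\in(L\cap O_n)^{(\gamma)}$, so there is a point $z_n\in(L\cap O_n)\setminus L_{l(n)}$.
Choose a set $O'_n$ of the form $V_r(z_n)$ inside $O_n\setminus L_{l(n)}$.

For the same reason as before, $\bigcup_{n\in I}O'_n$ meets infinitely many terms of some $\delta$-admissible sequence $\vec L'$.
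If $L'_l$ meets $O'_n$, then $q_l(\vec L')=p_\delta(\beta_n)=q_{l(n)}(\vec L)$, and comparing lengths gives $l=l(n)$.
So $q_l(\vec L')=q_l(\vec L)$ for infinitely many $l$, and hence $\vec L'=\vec L$. But $O'_n$ is disjoint from $L_{l(n)}$ for every $n\in I$, a contradiction.
\end{proof}

\begin{claim} For every $\gamma<\alpha$ and every stationary $S\s E$, all but nonstationarily many $\delta\in S$ are tops of $\gamma$-cones contained in $S$.
\end{claim}
\begin{proof} We use induction on $\gamma$, the case $\gamma=0$ being trivial.
It suffices to find one $\gamma$-cone in each stationary $S$, since this can then be applied to the set of exceptions.
Let $S'$ be the stationary set of all $\beta\in S$ that are tops of $\gamma'$-cones in $S$ for all $\gamma'<\gamma$.

By the choice of $d$, given a cofinal $A\s\kappa$ and $q\in Q_\kappa$, every large enough $\delta<\kappa$ admits a $\xi\in A\cap\delta$ with $d(\xi,\delta)=q$.
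Dividing $A$ into two cofinal sets, we even get two such $\xi$. So, by Lemma~\ref{split} and a closure argument, there is a $\delta\in S'$ such that:
\begin{itemize}
\item $C_\delta\res m$ is $S'$-splitting for infinitely many $m$, say $m_0<m_1<\cdots$;
\item for every $S'$-splitting $s\in{}^{<\omega}\delta$ and every $q\in Q_\delta$, at least two ordinals $\xi\in\suc_{S'}(s)\cap\delta$ satisfy $d(\xi,\delta)=q$;
\item $S'_s\cap\delta\neq\emptyset$ for every $s\in{}^{<\omega}\delta$ for which $S'_s$ is stationary.
\end{itemize}

We recursively construct a sequence $\vec L$ of cones in $S\cap\delta$. At stage $l$, the earlier terms determine $q_l(\vec L)\in Q_\delta$.
Pick $\xi\in\suc_{S'}(C_\delta\res m_l)\cap\delta$ with $\xi\neq C_\delta(m_l)$ and $d(\xi,\delta)=q_l(\vec L)$.
Then pick $\beta\in S'\cap\delta$ with $(C_\delta\res m_l)^\frown\langle\xi\rangle\s C_\beta$, and let $L_l$ be a $\gamma[m_l]$-cone in $S\cap V_{m_l+1}(\beta)$.
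The resulting sequence is $\delta$-admissible. By Lemma~\ref{basic}(3)(b), $\{\delta\}\cup\bigcup_lL_l$ is a $\gamma$-cone.
\end{proof}

Finally, any $c:E\rightarrow\theta$ is constant on a stationary set $S$. The points that are tops of $\gamma$-cones in $S$ for all $\gamma<\alpha$ form a stationary set, which is thick at some $\delta$ by Lemma~\ref{thick}.
So $S\cap\delta_\downarrow\cap R_m(\delta)$ contains an $\alpha[m]$-cone for infinitely many $m$. By Lemma~\ref{basic}(3)(a), $S$ contains a copy of $\omega^\alpha$.
\end{proof}

\section{The first ordinal to fail}\label{sec5}

A small amount of propagation takes place regardless of the character.

\begin{lemma}\label{pump} Suppose that $X$ is regular, $\theta$ is infinite and $0<\gamma<\omega_1$. If $X\rightarrow(\top{\omega^\gamma+1})^1_\theta$, then $X\rightarrow(\top{\omega^{\gamma+1}})^1_\theta$.
\end{lemma}
\begin{proof} Given $c:X\rightarrow\theta$ and $\nu<\theta$, let $A_\nu$ be the set of tops of $\gamma$-cones of color $\nu$.
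If every $A_\nu$ were finite, then giving each point of $\bigcup_\nu A_\nu$ a new color of its own would contradict the hypothesis. So some $A_\nu$ is infinite.

Suppose that $G$ is open and $G\cap A_\nu$ is infinite. Two points of $G\cap A_\nu$ have open neighborhoods in $G$ with disjoint closures, and for one of these neighborhoods, say $O$, the set $(G\setminus\overline O)\cap A_\nu$ is infinite.
Iterating, we get pairwise disjoint open sets $O_n$, $n<\omega$, that meet $A_\nu$.
Each $O_n$ contains a $\gamma$-cone of color $\nu$, and the union of these cones is homeomorphic to $(\omega^\gamma+1)\cdot\omega=\omega^{\gamma+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}] If (2) fails, then $\omega^\gamma+1<\beta\le\omega^{\gamma+1}$ for some countable $\gamma>0$, and so (1) fails by Lemma~\ref{pump}.

Suppose that (2) holds. For $2\le\alpha<\omega_1$, let $X^\alpha$ be the space given by Corollary~\ref{cor1} if $\theta=\omega$, and by Corollary~\ref{cor2} otherwise.

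$\br$ If $\beta=\omega^\alpha+1$, then $\alpha\ge2$, and $X^\alpha$ is as required.

$\br$ If $\beta=\omega^\alpha$ for a limit $\alpha$, then fix an increasing sequence $\langle\alpha_n\mid n<\omega\rangle$ cofinal in $\alpha$, with $\alpha_0\ge2$, and let $X$ be the topological sum of the spaces $X^{\alpha_n}$.
Then $X\rightarrow(\top{\omega^{\alpha_n}})^1_\theta$ for all $n$, which takes care of every ordinal below $\beta$.
On the other hand, if each $X^{\alpha_n}$ is given the color $n$, then there is no monochromatic copy of $\beta$, since $\beta>\omega^{\alpha_n}+1$ for all $n$.
\end{proof}

\end{document}
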